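# Sublogarithmic Competitive Ratios from Privacy-Preserving Public Information

Claude

*Autonomous unpublished manuscript*

## Abstract

When players choose among shared resources one after another, a public count of earlier choices helps them avoid crowding, but it also exposes those who moved first. For $n$ players and $m$ resources, Blum, Morgenstern, Sharma and Smith showed that $(\epsilon,\delta)$-differentially private counts give greedy players a competitive ratio of $O(\log n\,\log(nm/\delta)/\epsilon)$. Later counters reduce this to $O(\log(nm/\delta)/\epsilon)$. How small can the ratio be?

For any constant failure probability, we give an $(\epsilon,0)$-private mechanism with ratio
$$O\left(\frac{\log m}{\epsilon}+\sqrt{\frac{\log n}{\epsilon}}\right).$$
The mechanism occasionally overstates the counts at random, which spreads the players out. We also give a better bound for few resources, and lower bounds against all private mechanisms. For fixed $\epsilon$, all $m\le n$ and all $\delta\le 1/n$, these determine the optimal ratio to be $\min\{\sqrt m,\ \log m+\sqrt{\log n}\}$, up to powers of $\log\log n$. If no failure is allowed and $0<\delta\le n^{-2}$, the optimal ratio is $\Theta(\min\{n,\log(n/\delta)/\epsilon\})$.

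## 1 Introduction

A regulator who sees where firms invest could warn later firms away from crowded markets. Any such warning is computed from confidential decisions. Blum et al. [2] modeled this tension as a sequential game, and proved that differentially private announcements secure a polylogarithmic approximation to the optimal welfare.

Their method turns an accurate private counter into a welfare guarantee. Its limitation is that a private counter which avoids false alarms may need about $(\log n)/\epsilon$ choices before it reacts at all. We show that the players who arrive during this delay need not be wasted: a delay of $B$ choices can be made to cost a factor of only $\sqrt B$. We then show that the resulting bounds are nearly optimal.

### 1.1 Game Model

We use the unit-demand game of [2]. There are $m\ge2$ resources and $n\ge3$ players, numbered in order of arrival. Player $i$ chooses one resource from a nonempty private set $A_i\subseteq[m]$. Resource $r$ has a nonincreasing value curve $V_r:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$. A player $i$ who chooses $r$ receives $V_r(x_{i,r})$, where $x_{i,r}$ counts the earlier players who chose $r$.

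The social welfare $SW$ is the sum of the utilities, and $OPT$ is its maximum over all feasible choices. The game is arbitrary, but is fixed before any coins are tossed.

**Illustrative Example.** Suppose $B$ players arrive while all counters still read zero, and every resource has value only for its first user. The players share $k$ resources of distinct values close to $1$. Each also has a slightly worse resource of her own. They all choose the same resource, so the welfare is about $1$ while $OPT\approx B$.

Now show each resource as unused with probability only $1/\sqrt B$, independently for each player. If $k\le\sqrt B$, each player reaches her own resource with probability $\Omega(1/\sqrt B)$. If $k>\sqrt B$, the players spread over $\Omega(\sqrt B)$ shared resources. In both cases the expected welfare is $\Omega(\sqrt B)$.

### 1.2 Information Model

Before player $i$ moves, a mechanism posts a vector $y_i\in\mathbb Z_{\ge0}^m$. The mechanism knows $n$, $m$ and the earlier choices. It does not see the sets $A_i$ or the value curves. The whole *transcript* $(y_1,\dots,y_n)$ must be $(\epsilon,\delta)$-private (Section 2). Throughout, $0<\epsilon\le1$ and
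$$L=\frac{\ln n}{\epsilon}.$$

### 1.3 Players' Behavior

Players are *greedy*: player $i$ chooses $r\in A_i$ to maximize $V_r(y_{i,r})$, breaking ties arbitrarily. A mechanism has *ratio $R$ with failure probability $\gamma$* if $\Pr[OPT\le R\cdot SW]\ge1-\gamma$ in every game. We write $CR_\gamma=CR_\gamma(n,m,\epsilon,\delta)$ for the infimum of such $R$ over all $(\epsilon,\delta)$-private mechanisms.

### 1.4 Statement of Main Results

The main theorem of [2] (Theorem 5 there) bounds the ratio by the smaller of $O(\log n\log(nm/\delta)/\epsilon)$ and $O(m\log n\log\log(1/\delta)/\epsilon)$. Allowing a constant failure probability, we improve both terms.

**Theorem 1.** *Fix $\gamma\in(0,1/2]$. For all $n,m,\epsilon$, and already for $\delta=0$,*
$$CR_\gamma=O\left(\min\left\{\frac{\log m}{\epsilon}+\sqrt L,\ \ \sqrt{m\log(mL)}+\log(mL)\right\}\right).$$
*The implied constant depends only on $\gamma$.*

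The same bound follows for $OPT/\mathbb E[SW]$. For constant $\epsilon$, it is $O(\sqrt{\log n})$ when $m\le2^{\sqrt{\log n}}$, and $O(\log\log n)$ when $m$ is constant. Each of the main terms is needed.

**Theorem 2.** *Let $m\le n$, $\delta\le1/n$ and $\epsilon\ge n^{-1/4}$.*

*(a) $CR_{1/2}=\Omega\big(\sqrt{\min\{m,L\}}\,/\log^2L\big)$.*

*(b) If $\ln m\ge100\ln^2(1/\epsilon)$, then $CR_{1/2}=\Omega\big(\log m/(\epsilon\log L)\big)$.*

*Both bounds hold even if the mechanism knows the value curves.*

**Corollary 1.** *Fix $\gamma\in(0,1/2]$, and let $m\le n$, $\delta\le1/n$ and $\epsilon\ge n^{-1/4}$. If $m\le L$ or $\ln m\ge100\ln^2(1/\epsilon)$, then*
$$\Omega\left(\frac{\rho}{\log^2L}\right)\le CR_\gamma\le O(\rho\log L),\qquad\text{where }\rho=\min\left\{\sqrt m,\ \frac{\ln m}{\epsilon}+\sqrt{\frac{\ln n}{\epsilon}}\right\}.$$

The corollary follows from the two theorems, because $\log(mL)=O(\log L)$ whenever $\rho=\sqrt m$. For fixed $\epsilon$ and large $n$, it covers every $m\le n$.

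The guarantee in [2] holds for every outcome of the coins. We determine the optimal ratio of that kind as well. It shows that the failure probability in Theorem 1 cannot be removed.

**Theorem 3.** *For every $\delta\in(0,1)$, $CR_0=O(\log(n/\delta)/\epsilon)$. If $0<\delta\le n^{-2}$, then for all $m$ and $\epsilon$,*
$$CR_0=\Theta\left(\min\left\{n,\frac{\log(n/\delta)}{\epsilon}\right\}\right).$$

Theorem 3 also shows that the second bound of [2] cannot hold with probability one when $\delta$ is very small. For $m=2$, $\epsilon=1$ and $\delta=e^{-\sqrt n}$, that bound is $O(\log^2n)$, whereas $CR_0=\Theta(\sqrt n)$.

### 1.5 Related Work

Private continual counting was introduced by Dwork et al. [6] and Chan et al. [3]. Under pure privacy, the $\log^2n$ additive error of their counters is now known to be optimal [1] (see also [10]). Allowing multiplicative error helps for a range of problems; see Li et al. [13] and the references there.

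The closest later tool is the private partition of Dwork, Naor, Reingold and Rothblum [7], which repeatedly restarts the sparse vector technique [8]. It readily gives a counter with constant multiplicative error and logarithmic additive error. With Theorem 4 of [2], this yields ratio $O(\log(nm/\delta)/\epsilon)$, or $O(\log(nm)/\epsilon)$ with constant failure probability. We regard these as the best previous bounds. The upper bound in Theorem 3 adds to them only the removal of $m$. Henzinger et al. [11] use one private partition for many columns, as we do in Section 4.

Private allocation is studied by Hsu et al. [12] and, online, by Yang et al. [14]. Those works obtain near-optimal welfare when supplies are large. Here a resource may lose all its value after one use.

The square-root trade-off in our example comes from the work of Dobzinski, Nisan and Oren [5] on matching without interaction. So does the idea of hiding a player's own resource among shared ones.

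Cohen et al. [4] prove an $\Omega(\log n)$ delay for private threshold monitors by inserting events into nested time intervals. We borrow their use of the fact that later events cannot affect earlier outputs. Their monitor raises one alarm, while our mechanisms may raise and withdraw alarms at will. To handle this we place players recursively at pairs of times separated by a random scale. Such pairs are familiar from the Greater-Than problem, whose connection to privacy appears in Feldman and Xiao [9].

## 2 Privacy-preserving public counters

A *strategy* for player $i$ maps $(y_1,\dots,y_i)$ to a resource.

**Definition 1** ([2]). A mechanism is *$(\epsilon,\delta)$-private* if $\Pr_d[S]\le e^\epsilon\Pr_{d'}[S]+\delta$ for every set $S$ of transcripts and all strategy profiles $d,d'$ that differ in one player.

If the profiles differ in $k$ players, iteration gives *group privacy*:
$$\Pr_d[S]\le e^{\epsilon k}\Pr_{d'}[S]+\delta\,\frac{e^{\epsilon k}-1}{e^\epsilon-1}\le e^{\epsilon k}\big(\Pr_{d'}[S]+k\delta\big).\tag{1}$$

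Our accuracy notion separates two errors. Each resource has its own small error $b$, and all resources share one larger delay $B$.

**Definition 2.** Let $b,B$ be positive integers. A *$(b,B)$-clocked underestimator* is an online rule that cuts the players into consecutive *epochs*. Before player $i$ moves, it gives each resource an estimate $z_{i,r}\in\mathbb Z_{\ge0}$ and a label, *light* or *heavy*. For every sequence of choices:

- **(C1)** $z_{i,r}\le x_{i,r}$.
- **(C2)** If $r$ is light for $i$, then $x_{i,r}<B$. If it is heavy, then $x_{i,r}\le6z_{i,r}$.
- **(C3)** In each epoch, at most $B$ players choose a resource that is light for them.
- **(C4)** If the epoch of $i$ begins with player $i_0$, then $x_{i_0,r}\le2z_{i,r}+b$.

Section 4 constructs the counters in the next two lemmas, and Appendix B contains the proofs.

**Lemma 1.** *For $\gamma\in(0,1/2]$ there is an algorithm that draws its noise in advance and, with probability at least $1-\gamma/2$ over that noise, is a $(b,B)$-clocked underestimator with*
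$$b=O(\log(m/\gamma)/\epsilon),\qquad B=O(\log(nm/\gamma)/\epsilon).$$
*Any mechanism that computes $y_i$ from $z_i$ and independent coins is $(\epsilon,0)$-private.*

**Lemma 2.** *For $\delta\in(0,1)$ there is an $(\epsilon,\delta)$-private mechanism that always satisfies $y_{i,r}\le x_{i,r}\le2y_{i,r}+B$, for an integer $B=O(\log(n/\delta)/\epsilon)$.*

## 3 Resource Sharing

### 3.1 Counting winners

Fix an optimal allocation and a threshold $\theta\ge0$. A *winner* is a player whose utility exceeds $\theta$. Let $c_r=|\{s\ge0:V_r(s)>\theta\}|$, which may be infinite. The number of winners in the actual play is
$$W=\sum_r\min\{x_{n+1,r},c_r\}.$$
Let $n_r\le c_r$ be the number of winners at $r$ in the optimal allocation, and let $W^*=\sum_rn_r$. Then $SW=\int_0^\infty W\,d\theta$ and $OPT=\int_0^\infty W^*\,d\theta$.

We use two counting facts. First, for a positive integer $\kappa$ we have $\min\{x,\kappa c\}\le\kappa\min\{x,c\}$. Hence
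$$\#\{i:\ i\text{ chooses an }r\text{ with }x_{i,r}<\kappa c_r\}\le\kappa W.\tag{2}$$

Second, call $r$ *full* for $i$ if $x_{i,r}\ge c_r$, and call $i$ *eligible* if some resource in $A_i$ is not full for her. An optimal winner who is not eligible is assigned a resource that ends up with $c_r\ge n_r$ actual winners. Hence
$$W^*\le W+\#\{\text{eligible players}\}.\tag{3}$$

### 3.2 Randomized announcements and Greedy Strategy

**The mechanism.** Run the algorithm of Lemma 1 and let $p=\gamma/8$. Each player is independently *diverted* with probability $p$.

- A player who is not diverted sees $y_i=z_i$.
- For a diverted player, mark each *copy* $(r,s)\in[m]\times\mathbb Z_{\ge0}$ independently with probability $1/K$, using fresh coins. Let $y_{i,r}$ be the least $s\ge z_{i,r}$ such that $(r,s)$ is marked.

Thus diversion adds an independent geometric variable to each counter. For the first bound of Theorem 1 we take $K=\lceil\sqrt B\rceil$. Section 3.3 uses a random $K$.

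A diverted player who chooses $r$ *takes* the copy $(r,y_{i,r})$. A copy $(r,s)$ is *open* for $i$ if $r\in A_i$ and $z_{i,r}\le s<c_r$. If some open copy is marked, then some displayed value in $A_i$ exceeds $\theta$. Greedy play therefore has the following property.

**Observation 1.** *If some open copy is marked, a diverted player takes a marked open copy.*

Call the counter's noise *good* if Definition 2 holds. For any choice of $K$, it is enough to analyze one threshold at a time.

**Lemma 3.** *Suppose that for every good noise and every $\theta$, we have $W^*\le R(W+1)$ with probability at least $1-p$. Then the mechanism has ratio $4R$ with failure probability $\gamma$.*

*Proof.* Fix good noise and a threshold with $W^*\ge1$. Consider the first player whose set contains a resource with $c_r\ge1$. All such resources are unused when she arrives, and by (C1) their estimates are zero. Unless she is diverted, she wins, so $W\ge1$. Thus, for every $\theta$, the inequality $W^*\le2RW$ fails with probability at most $2p$.

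The integral of $W^*$ over the failing thresholds has expectation at most $2p\cdot OPT$. By Markov's inequality, it exceeds $OPT/2$ with probability at most $4p=\gamma/2$. Otherwise $OPT/2\le2R\cdot SW$. The noise is good except with probability $\gamma/2$. ∎

We also need a standard tail bound. Let $X_i$ be adapted indicators, and let $\mu_i$ be the mean of $X_i$ given the past. Since $\mathbb E[e^{-X_i}\mid\text{past}]\le e^{-\mu_i/2}$, the variable $\exp(\sum_i(\mu_i/2-X_i))$ has mean at most $1$. With $\lambda=\ln(2/p)$, this gives
$$\Pr\Big[\sum_i\mu_i>2\sum_iX_i+2\lambda\Big]\le p/2.\tag{4}$$

*Proof of the first bound of Theorem 1.* Fix good noise and $\theta$. We divide the eligible players into two groups.

*Players with at most $K$ open copies.* Let there be $N_1$ of these. By (C1), such a player has an open copy of a resource that is not full. With probability at least
$$\frac pK\Big(1-\frac1K\Big)^{K-1}\ge\frac p{eK},$$
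she is diverted and this is her only marked open copy. She then wins. By (4), except with probability $p/2$,
$$N_1\le\frac{2eK}{p}(W+\lambda).$$

*Players with more than $K$ open copies.* Let there be $N_2$ of these. Call a copy *jammed* for $i$ if at least $4K$ earlier players of her epoch took it while its resource was light. By (C3), at most $B/(4K)\le K/4$ copies are jammed.

Say that a player makes a *hit* if she is diverted and takes an open copy that is not jammed. For a diverted player in this group, some open copy is marked with probability at least $1-1/e$. Some jammed copy is marked with probability at most $1/4$. So each player in the group makes a hit with conditional probability at least $p(1-1/e-1/4)\ge p/3$.

We now bound the number of hits on a resource $r$ that receives at least one. Such a resource has $c_r\ge1$. Consider the last epoch in which $r$ is hit.

- At a hit in this epoch, $z_{i,r}<c_r$. By (C4), at most $2c_r+b$ players chose $r$ in all earlier epochs.
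- A hit made while $r$ is heavy has $x_{i,r}\le6z_{i,r}<6c_r$. There are at most $6c_r$ of these.
- In this epoch, each of the first $c_r$ copies receives at most $4K$ hits while $r$ is light.

So $r$ receives at most $(8+b+4K)c_r$ hits. It also receives at most $x_{n+1,r}$. The total number of hits is therefore at most $(8+b+4K)W$. By (4), except with probability $p/2$,
$$N_2\le\frac6p\big((8+b+4K)W+\lambda\big).$$

By (3), $W^*\le W+N_1+N_2$. Lemma 3 now applies with $R=O(b+\sqrt B)=O(\log m/\epsilon+\sqrt L)$. ∎

### 3.3 Games with few resources

When $m$ is small, a large optimum must place many winners on the same resources. Those resources have many open copies, so diverted players find them more easily. To use this, let $J=\lceil\log_2(2Bm)\rceil$, and draw $K$ afresh for each diverted player, uniformly from $\{2,4,\dots,2^J\}$.

*Proof of the second bound of Theorem 1.* Fix good noise and $\theta$. Let $X_i$ indicate that player $i$ chooses a resource $r$ with $x_{i,r}<6c_r$. By (2), $\sum_iX_i\le6W$.

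Call $(r,s)$ a *trap* for $i$ if $s<c_r$ and $r$ is both light and full for her. The number $T_i$ of traps is at most $W$, and by (C2) it is at most $Bm$. So some available scale $K_i$ satisfies
$$2T_i\le K_i\le4T_i+2\le4W+2.$$
At this scale, no trap is marked with probability at least $1/2$. If in addition some open copy is marked, the player chooses a resource that has $z_{i,r}<c_r$ and is either heavy or not full. In both cases $X_i=1$.

Suppose that $i$ has at least $\ell$ open copies of a resource that is not full. These are not traps, so their marks are independent of the marks on traps. Hence
$$\mu_i\ge\frac p{2J}\big(1-e^{-\ell/K_i}\big)\ge\frac p{4J}\min\{1,\ell/K_i\}.$$
This inequality holds for every history, so we may evaluate it along a completed play.

Let $U=\{r:x_{n+1,r}<n_r/2\}$. An optimal winner assigned to $r\in U$ has at least $n_r/2$ open copies of $r$, and $r$ is not full. For her,
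$$\mu_i\ge\frac p{32J}\min\Big\{1,\frac{n_r}{W+1}\Big\}.$$
By (4), with probability at least $1-p$,
$$\sum_{r\in U}n_r\min\Big\{1,\frac{n_r}{W+1}\Big\}\le\kappa(W+1),\qquad\kappa=\frac{32J}{p}(12+2\lambda).$$

The resources of $U$ with $n_r\ge W+1$ thus contribute at most $\kappa(W+1)$ to $W^*$. The rest of $U$ satisfies $\sum n_r^2\le\kappa(W+1)^2$, so by Cauchy–Schwarz it contributes at most $\sqrt{m\kappa}\,(W+1)$. Resources outside $U$ contribute at most $2W$. Since $\kappa=O(\log(mL))$, Lemma 3 completes the proof. ∎

### 3.4 Guarantees with probability one

*Proof of Theorem 3.* With the counters of Lemma 2, every eligible player chooses an $r$ with $y_{i,r}<c_r$. Then $x_{i,r}<(2+B)c_r$. By (2) and (3), $W^*\le(3+B)W$ at every threshold. Also, announcing zeros has ratio at most $n$, because the first player with access to the largest available initial value receives it. This proves the upper bounds.

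For the lower bound, consider a mechanism with finite ratio $R$ and failure probability zero. Let resource $1$ have constant value $v\in(0,1)$, and let resource $2$ have values $1,0,0,\dots$.

When everyone chooses resource $1$, we must have $y_{t,2}=0$ almost surely for each $t$. Otherwise the guarantee fails in the game with $v<1/(nR)$ in which player $t$ has $\{1,2\}$ and all others have $\{1\}$.

Now let $v=1/2$, and take any positive integer $k\le n$ with $k<\epsilon^{-1}\ln(1+\epsilon/\delta)$. Give the first $k$ players $\{1,2\}$ and the rest $\{2\}$. The later players do not affect $y_1,\dots,y_k$. By (1), the probability that $y_{t,2}\neq0$ for some $t\le k$ is at most $\delta(e^{\epsilon k}-1)/\epsilon<1$. So with positive probability $SW=1$, while $OPT\ge k/2$. Thus
$$R=\Omega\big(\min\{n,\ \epsilon^{-1}\ln(1+\epsilon/\delta)\}\big).$$

Let $\delta\le n^{-2}$. If $\epsilon\ge1/n$, then $\epsilon/\delta\ge(n/\delta)^{1/3}$. If $\epsilon<1/n$, then $\epsilon^{-1}\ln(1+\epsilon/\delta)\ge n\ln(1+n)$, since the left side decreases in $\epsilon$. The claim follows in both cases. ∎

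The proof of Theorem 2 is in Appendix A.

## 4 Private Counter Vectors with a Shared Clock

Our building block is the private partition of [7], with a noisy sum released for each segment.

> **Count$(T,\Delta)$.** The inputs are $u_1,\dots,u_T\in\mathbb Z_{\ge0}$, and $\Delta$ is a positive integer. Draw independent Laplace variables $\tau_t,\nu_t,\xi_t$ of scale $20/\epsilon$ for $t\in[T]$. The output starts at $0$, and a segment starts in round $1$. In round $t$:
>
> 1. Let $t_0$ be the first round of the current segment, and let $s=u_{t_0}+\dots+u_t$.
> 2. If $s+\nu_t\ge6\Delta+\tau_{t_0}$, *fire*: add $\max\{0,\lceil s+\xi_t\rceil-\Delta\}$ to the output, and start a new segment in round $t+1$.

The error of Count grows with $\log T$. To obtain $b$ independent of $n$, we update one family of counters only at the ends of epochs. We keep the number of epochs small by letting the clock ignore heavy resources. Set
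$$\Delta_1=\Big\lceil\frac{20}\epsilon\ln\frac{24nm}\gamma\Big\rceil,\qquad\Delta_2=\Big\lceil\frac{20}\epsilon\ln\frac{24m^2}\gamma\Big\rceil.$$

The algorithm of Lemma 1 runs the following counters with independent noise.

- For each $r$, a counter $H_r=\mathrm{Count}(n,\Delta_1)$ receives the indicator that the current player chose $r$. Resource $r$ is light until $H_r$ first fires, and heavy for all later players.
- The *clock*, another $\mathrm{Count}(n,\Delta_1)$, receives the indicator that the current player chose a resource that was light for her. An epoch ends whenever the clock fires.
- For each $r$, a counter $E_r=\mathrm{Count}(2m,\Delta_2)$ is updated at the end of each of the first $2m$ epochs. It receives the number of choices of $r$ in that epoch.

The estimate $z_{i,r}$ is the larger of the current outputs of $H_r$ and $E_r$.

For Lemma 2 we announce the outputs of the $H_r$ alone. There we use $\Delta=\lceil(20/\epsilon)\ln(24n^2/\delta)\rceil$ and clip every noise variable to $[-\Delta,\Delta]$.

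## 5 Discussion and Open Problems

The optimal ratio depends sharply on whether failure is allowed. For fixed $\epsilon$, $\delta=n^{-2}$ and $m=\lceil\ln n\rceil$, it is $\Theta(\log n)$ with probability one. With probability $0.99$, it is $\sqrt{\log n}$ up to powers of $\log\log n$.

Several questions remain. Corollary 1 leaves a gap of powers of $\log L$. It also omits the range $L<m<\exp(100\ln^2(1/\epsilon))$, which matters when $\epsilon$ is small. We do not know the optimal dependence on $\gamma$, or whether the $\sqrt L$ term is needed when only expected welfare is measured. Finally, our mechanism relies on greedy players accepting the displayed counts. It would be interesting to obtain similar ratios for players who try to correct for the diversion.

## A Greedy play with private announcements: Lower bounds

Fix an $(\epsilon,\delta)$-private mechanism, with parameters as in Theorem 2. Both proofs use the same curves:
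$$V_r(s)=\mathbf 1[s=0]+\frac r{2mn}.$$
Every announcement then ranks the resources strictly, and a greedy player chooses the highest-ranked one in her set. The welfare is at most one plus the number of distinct resources chosen. The optimum is at least the size of any matching of players to distinct resources. A player with $A_i=\{1\}$ is called *idle*.

In each proof we give a random game in which $OPT/SW$ is large with probability greater than $1/2$. By averaging, some fixed game has the same property.

### A.1 Proof of Theorem 2(a)

We may assume that $\min\{m,L\}$ exceeds a large constant. Then $n$ is large too, since $L\le n^{1/4}\ln n$.

Let $g=\lfloor1/\epsilon\rfloor$. Let $D$ be the largest integer such that $w=300D2^D$ satisfies $3^{w(D+1)}\le\sqrt n$, and let $q=8^{-D}$. Then $2^D=\Theta(\log n/D^2)$ and $D=O(\log L)$.

**The arrival pattern.** A *slot* consists of $g$ consecutive positions. A level-$0$ block consists of $3^w$ consecutive slots. For $j\ge1$, a level-$j$ block consists of $3^w$ consecutive level-$(j-1)$ blocks. These are its *children*, addressed by $\{0,1,2\}^w$ in lexicographic order. The *root* is the level-$D$ block formed by the first $g3^{w(D+1)}\le n$ positions.

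Select the root. In each selected block of positive level, independently do the following.

1. Draw $(a,i)$ uniformly from the pairs in $\{0,1,2\}^w\times[w]$ with $a_i=0$.
2. Draw $a'$ uniformly from the addresses that begin with $a_1\cdots a_{i-1}1$.
3. Select the children $a$ and $a'$.

In each selected level-$0$ block, select a uniformly random slot. This selects $2^Dg$ positions in all.

The next lemma says that an announcement which is rare when everyone is idle is unlikely to reach any selected player.

**Lemma 4.** *Let $Y$ be a set of announcements. Suppose that, when all players are idle, the expected fraction of root positions with an announcement in $Y$ is at most $q^{2D+3}/g$. Give the selected players any fixed sequence of sets, in order, and let the others be idle. Then with probability at least $0.9$, no selected player sees an announcement in $Y$.*

*Proof.* We compare several runs, all using the same coins of the mechanism. A level-$j$ block is *lit* in a run if more than a $q^{2j+2}/g$ fraction of its announcements lie in $Y$. If a block of positive level is not lit, at most a $q^2$ fraction of its children are lit.

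For a selected block $I$, let $\mathcal R(I)$ be the run in which the selected players before $I$ have their sets and everyone else is idle. Call $I$ *bad* if it is lit in $\mathcal R(I)$. By Markov's inequality, the root is bad with probability at most $q$.

*Blocks of level $j\ge1$.* Fix a node of the binary selection tree. Condition on its block $I$ and on the selected positions before $I$. These are independent of the coins and of the draws inside $I$. We bound the probability that $I$ is not bad but one of its selected children is.

Let $\mathcal R^a$ be the run that also includes the selected players in child $a$. Child $a$ is bad exactly when it is lit in $\mathcal R(I)$. Child $a'$ is bad exactly when it is lit in $\mathcal R^a$. These two events are defined even if $a_i\ne0$. We may therefore drop the condition $a_i=0$, making $a$ and $i$ independent and uniform, at the cost of a factor of $3$.

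The probability that $I$ is not bad and $a$ is lit in $\mathcal R(I)$ is at most $q^2$.

To treat $a'$, call a string $\sigma$ of length less than $w$ *flagged* in a run if more than a $q$ fraction of the children beginning with $\sigma1$ are lit. If $I$ is not bad, then in $\mathcal R(I)$ at most a $3q$ fraction of the strings of each length are flagged. Hence
$$\Pr[I\text{ is not bad and }a\text{ has a flagged prefix in }\mathcal R(I)]\le3wq.\tag{5}$$

Let $\lambda_j=2^{j+1}+6D$. Let $F_a$ be the set of transcripts in which $a$ has at least $\lambda_j$ flagged prefixes, none of them followed in $a$ by the digit $2$. By revealing the digits of $a$ in order, we see that a fixed transcript lies in $F_a$ with probability at most $(2/3)^{\lambda_j}$. The run $\mathcal R(I)$ is independent of $a$, and $\mathcal R^a$ differs from it in at most $2^{j-1}g$ strategies. Apply (1) for each fixed $a$ and each choice of positions inside it, and then average:
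$$\Pr[\mathcal R^a\in F_a]\le e^{2^{j-1}}\big((2/3)^{\lambda_j}+2^Dg\delta\big)\le2q.\tag{6}$$
The last step uses $2^D=o(\log n)$ and $g\delta\le n^{-3/4}$.

Suppose $I$ is not bad and neither of the events in (5) and (6) occurs. If $a$ begins with $\sigma2$, the children beginning with $\sigma1$ come before child $a$. The two runs agree on those children, so $\sigma$ is not flagged in $\mathcal R^a$. As $\mathcal R^a\notin F_a$, the string $a$ has fewer than $\lambda_j$ flagged prefixes in $\mathcal R^a$.

The index $i$ and the free digits of $a'$ are independent of everything considered so far. So $a'$ is lit in $\mathcal R^a$ with conditional probability at most $\lambda_j/w+q$. Restoring the factor of $3$, this node contributes at most
$$3(q^2+3wq+3q+\lambda_j/w)\le21wq+3\lambda_j/w.$$

*Blocks of level $0$.* Condition as before, and let $s$ be the selected slot of $I$. Let $G_s$ be the set of transcripts in which slot $s$ contains an announcement in $Y$, while the earlier slots of $I$ contain at most $q^23^w$ of them. If $I$ is not bad and a player in $s$ sees an announcement in $Y$, then the run obtained from $\mathcal R(I)$ by including slot $s$ lies in $G_s$.

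A fixed transcript lies in $G_s$ for at most $q^23^w+1$ slots $s$. By (1), this node contributes at most $e(q^2+3^{-w}+g\delta)\le q$.

*Union bound.* There are $2^{D-j}$ nodes of level $j$. The probability that some selected player sees an announcement in $Y$ is therefore at most
$$q+2^Dq+\sum_{j=1}^D2^{D-j}\Big(21wq+\frac{3\lambda_j}w\Big)\le23w2^Dq+\frac{24D2^D}w=o(1)+0.08.$$
This is at most $0.1$ for large $n$. ∎

**The game.** Put
$$M=\min\Big\{2^Dg,\Big\lfloor\frac{m-1}{100}\Big\rfloor\Big\},\qquad u=\ln\frac g{q^{2D+3}},\qquad\beta=\lceil\sqrt{Mu}\rceil.$$
Then $M=\Omega(\min\{m,L\}/\log^2L)$ and $u=O(\log^2L)$.

Let $S$ consist of $\beta$ independent uniform samples from $P=\{2,\dots,m\}$. Let $Y$ be the set of announcements that rank more than a $u/\beta$ fraction of $P$ above all of $S$. A fixed announcement lies in $Y$ with probability at most $e^{-u}$ over $S$. The all-idle run does not depend on $S$, so we can fix an $S$ for which the hypothesis of Lemma 4 holds.

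For $h\le M$, give the $h$th selected player the set $S\cup\{o_h\}$, where the $o_h$ are independent and uniform in $P$. All other players are idle. Consider three events.

- With probability at least $0.9$, no selected player sees an announcement in $Y$. This is Lemma 4, applied for each fixed sequence $(o_h)$.
- The resource $o_h$ is independent of the announcement its player sees. So the expected number of these $M$ players who see an announcement outside $Y$ and choose outside $S$ is at most $Mu/\beta\le\beta$. With probability at least $0.9$, there are at most $10\beta$ of them.
- The expected number of repetitions among the $o_h$ is at most $M/100$. With probability at least $0.98$, we thus have $OPT\ge M/2$.

With probability at least $0.78$, all three occur. Then $SW\le11\beta+2$, and
$$\frac{OPT}{SW}=\Omega\big(\sqrt{M/u}\big)=\Omega\left(\frac{\sqrt{\min\{m,L\}}}{\log^2L}\right).\qquad∎$$

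### A.2 Proof of Theorem 2(b)

Here each resource is wanted during one random interval of time. We show that a mechanism which often finds a user for a resource wanted briefly must send many users to a resource wanted for longer.

**Lemma 5.** *Let $k\ge8$ be an integer, and put $l=\lceil\log_2k\rceil$, $Q=\lceil k^2e^{\epsilon k}\rceil$ and $N=Q^l$. If $N^2\le m$, then $CR_{1/2}\ge k/140$.*

*Proof.* Every player has resource $1$. Each $r\in\{2,\dots,N+1\}$ independently draws a uniform start $\tau\in[N]$ and an independent level $j\in\{0,\dots,l\}$. The level probabilities are $\pi_j=2^{-j-1}$ for $j<l$ and $\pi_l=2^{-l}$. The resource is available to the players in $[\tau,\tau+Q^j)\cap[N]$.

Fix $r$ and condition on the draws of all other resources. Given that $r$ has level $j$, let $p_j$ be the probability that it is chosen at all, and $s_j$ the probability that it is chosen at least $k$ times. We claim that
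$$p_j\le s_{j+1}+3/k\qquad(0\le j<l).\tag{7}$$

For a transcript, let $X\subseteq[N]$ be the set of times $t$ at which $r$ is ranked above all of $A_t\setminus\{r\}$. Let $\Pr_0$ refer to the *base run*, in which nobody has $r$, together with an independent uniform $\tau$. The actual run agrees with the base run until $r$ is first chosen. Hence $p_j=\Pr_0[X\cap[\tau,\tau+Q^j)\neq\emptyset]$.

Define
$$F_\tau=\{X\cap[\tau-Q^j,\tau)\ne\emptyset\},\qquad G_\tau=F_\tau\cap\{|X\cap[\tau,\tau+Q^{j+1})|<k\}.$$
Shifting $\tau$ by $Q^j$ shows that $\Pr_0[F_\tau]\ge p_j-1/Q$. Now give $r$ level $j+1$. The event $F_\tau$ concerns only times before $\tau$, so it keeps its base-run probability. Therefore
$$s_{j+1}\ge p_j-1/Q-\Pr[G_\tau].\tag{8}$$

We first bound $\Pr_0[G_\tau]$. Fix $X$. If $G_\tau$ holds, let $t$ be the last element of $X$ before $\tau$. Fewer than $k$ elements of $X$ lie in $(t,t+Q^{j+1}]$. Cut $[N]$ into consecutive intervals of length $Q^{j+1}$. Then $t$ is among the last $k$ elements of $X$ in its interval. There are at most $kN/Q^{j+1}$ such $t$, and each arises from at most $Q^j$ values of $\tau$. Thus $\Pr_0[G_\tau]\le k/Q$.

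To transfer this bound to the actual run, fix $\tau$ and define profiles $d^0,\dots,d^k$. Under $d^h$, player $t$ chooses $r$ if $t$ is among the first $h$ elements of $X\cap[\tau,\tau+Q^{j+1})$. Otherwise she follows her base-run strategy. This rule depends only on $y_1,\dots,y_t$, so it is a valid strategy.

The probability of a transcript depends on a profile only through the choices that the profile prescribes along that transcript. The profile $d^0$ gives the base run, and $d^k$ agrees with greedy play on every transcript in $G_\tau$.

Split $G_\tau$ according to the position $t$ of the $h$th element of $X\cap[\tau,\tau+Q^{j+1})$. Where no such element exists, $d^h$ and $d^{h-1}$ agree. On the part with position $t$, the profile $d^h$ agrees with the profile obtained from $d^{h-1}$ by making player $t$ always choose $r$. Applying Definition 1 to each of these at most $N$ parts gives
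$$\Pr_{d^h}[G_\tau]\le e^\epsilon\Pr_{d^{h-1}}[G_\tau]+N\delta.$$
Iterate this and average over $\tau$. Since $N^2\le m\le n$, we have $N\delta\le1/N\le1/Q$, so
$$\Pr[G_\tau]\le e^{\epsilon k}(k/Q+kN\delta)\le2/k.$$
Together with (8), this proves (7).

Since $\pi_j\le2\pi_{j+1}$ and $\pi_l\le1/k$, inequality (7) gives
$$\Pr[r\text{ is chosen}]\le\frac4k+2\Pr[r\text{ is chosen at least }k\text{ times}].$$
Only the first $N$ players can choose these resources, so at most $N/k$ of them are chosen at least $k$ times. Removing the conditioning and summing over $r$ gives $\mathbb E[SW]\le6N/k+2\le7N/k$. Hence $SW\le70N/k$ with probability at least $0.9$.

The optimum is at least the number of distinct starts. This number has mean at least $(1-1/e)N$ and, by the Efron–Stein inequality, variance at most $N$. As $N\ge64^3$, Chebyshev's inequality gives $OPT\ge N/2$ with probability at least $0.9$. So $OPT/SW\ge k/140$ with probability at least $0.8$. ∎

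To deduce Theorem 2(b), put $\mu=\ln m$. If $\mu$ is bounded, the hypothesis bounds $\mu/\epsilon$, and the claim is trivial. For large $\mu$, take
$$k=\Big\lfloor\frac\mu{8\epsilon\ln(\mu/\epsilon)}\Big\rfloor.$$
Then $l\le2\ln k$ and $\ln Q\le\epsilon k+3\ln k$, so
$$2\ln N\le4\epsilon k\ln k+12\ln^2k\le\frac\mu2+24\ln^2\mu+24\ln^2\frac1\epsilon\le\mu.$$
Lemma 5 therefore applies. Since $\mu/\epsilon\le L$, we have $k=\Omega(\log m/(\epsilon\log L))$. ∎

## B Analysis of Private Counters

Call an instance of Count *calm* if all of its $3T$ noise variables lie in $[-\Delta,\Delta]$. This fails with probability at most $3Te^{-\epsilon\Delta/20}$. Its *record* is the list of its firing rounds and outputs.

**Lemma 6.** *(a) In a calm counter, every completed segment has sum at least $4\Delta$. After each round, the unfinished segment has sum less than $8\Delta$. The total input $x$ and the output $z$ satisfy $z\le x\le2z+8\Delta$, and $x\le6z$ once the counter has fired.*

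*(b) Changing one input by at most $1$ changes the probability of any record by a factor of at most $e^{\epsilon/5}$. This remains true if the test is skipped in a fixed set of rounds.*

*Proof.* (a) Firing requires $s\ge4\Delta$, and is certain when $s\ge8\Delta$. A firing adds between $s-2\Delta\ge s/2$ and $s$ to the output. Summing over segments gives $z\le x\le2z+8\Delta$. After the first firing $z\ge2\Delta$, so $x\le6z$.

(b) A record fixes the segments, and its probability is a product over them. Only the factor for the segment containing the changed input is affected. In that segment, raise the threshold noise by $1$. If the segment ends by firing in round $t$, also raise $\nu_t$ by $2$, and shift $\xi_t$ to cancel the change in $s$.

This translation maps noise that produces the record on the old input to noise that produces it on the new input. Its $\ell_1$ length is at most $4$, so it changes the density by a factor of at most $e^{4\epsilon/20}$. Skipping tests does not affect the argument. ∎

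*Proof of Lemma 1.* All counters are calm except with probability
$$3n(m+1)e^{-\epsilon\Delta_1/20}+6m^2e^{-\epsilon\Delta_2/20}\le\gamma/2.$$
Suppose they are calm, and set $B=8\Delta_1$ and $b=8\Delta_2$. Lemma 6(a) gives (C1) and (C2). It also gives (C3), because the clock's inputs are bits.

Each resource is chosen at most $8\Delta_1$ times while light, and each completed epoch contains at least $4\Delta_1$ light choices. So at most $2m$ epochs are completed, and $E_r$ receives all of them. Lemma 6(a), applied to $E_r$, gives (C4).

For privacy, fix the independent coins and a joint record of all the counters. These determine the labels, epochs and announcements. Given a strategy profile, they also determine all choices, and hence all counter inputs. By induction on the rounds, the joint record occurs exactly when each counter produces its own part on those inputs. Its probability is therefore a product over the counters.

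Along this record, two profiles that differ in one player prescribe the same choices for everyone else. The inputs then differ for at most five counters: two of the $H_r$, two of the $E_r$, and the clock. Each of these changes in one round, by at most $1$. By Lemma 6(b), the probability changes by a factor of at most $e^\epsilon$. ∎

*Proof of Lemma 2.* Clipped counters are always calm, so accuracy holds with $B=8\Delta$.

For privacy, fix profiles $d,d'$ that differ in one player. Say that $r$ *wakes* in the first round in which either profile prescribes $r$, given the announcements so far. At most $n+1$ resources wake. Consider an auxiliary process in which $H_r$ skips its tests until $r$ wakes, and uses unclipped noise from then on.

A joint record determines the waking rounds, and they are the same under both profiles. The product argument above and Lemma 6(b) thus show that the auxiliary transcript distributions under $d$ and $d'$ are within a factor of $e^\epsilon$.

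In the auxiliary process, whether $r$ wakes is independent of the noise of $H_r$. So some counter wakes and is not calm with probability at most
$$(n+1)\cdot3ne^{-\epsilon\Delta/20}\le\delta/4.$$
Outside this event the auxiliary process agrees with the real mechanism, because a clipped counter never fires on an all-zero input. Therefore, for every set $S$ of transcripts,
$$\Pr_d[S]\le e^\epsilon\big(\Pr_{d'}[S]+\delta/4\big)+\delta/4\le e^\epsilon\Pr_{d'}[S]+\delta.\qquad∎$$
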